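\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\cL{\mathcal L}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cG{\mathcal G}
\newcommand\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Oscillatory instability and time-periodic solutions\\
of the shock tube problem for polytropic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Keywords}: Steady solutions, gas dynamics, Evans function, Hopf bifurcation.
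\end{center}

\begin{abstract}
We prove that steady solutions of the 1D shock tube problem for a polytropic gas, with constant viscosity $\alpha$ and heat conduction coefficient $\nu$, can be spectrally and nonlinearly unstable, and that time-periodic solutions with constant boundary data bifurcate from them. This happens whenever $1<\gamma<2$ and $\nu/\alpha\le 2\gamma/(\gamma+1)$, a range containing the simple gases with $\gamma\le 6/5$ and air with its bulk viscosity. The unstable solutions are locally unique and pass the zero-frequency stability test. Yet they have at least a constant times $\sqrt L$ unstable eigenvalues at Reynolds number $L$. The cause is a loop of sound and entropy waves, for which we find a sharp low-frequency stability criterion.
\end{abstract}

\section{Introduction}
In this paper we study the stability of steady solutions of the full 1D compressible Navier--Stokes equations on a bounded interval with noncharacteristic inflow-outflow boundary conditions, the ``shock tube'' problem.

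Barker, Melinand and Zumbrun \cite{BMZ} proved that for a polytropic gas this problem has a steady solution for all data. They then computed the Evans function on more than $670{,}000$ contours for three simple gases and found no unstable eigenvalue. This led them to expect that instability does not occur for polytropic gases on the interval. They did observe instability and Hopf bifurcation numerically, but for an artificial equation of state whose shocks are already unstable on the whole line. We show that both phenomena occur for polytropic gases with physical values of the constants.

\subsection{Description of main results}
Let $\gamma$ be the adiabatic exponent and $\beta=\nu/\alpha$ the ratio of heat conduction to viscosity. Our steady solutions are the restrictions of a standing shock profile to intervals $[\xi,\xi+L]$, with $\xi$ fixed and $L$ large. Thus a shock stands near the inflow end and is followed by a long, nearly constant, subsonic flow. On rescaling to the unit interval, $L$ becomes the Reynolds number.

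We first determine the spectrum near the origin (Proposition \ref{expansion}). The rescaled eigenvalues $z=L\lambda$ are governed by the equation
\[
1=A_2e^{-zT_2}+A_3e^{-zT_3}.
\]
Here $T_2$ and $T_3$ are the round-trip times of a sound wave that travels upstream and returns as an entropy wave or as a sound wave, and $A_2,A_3$ are explicit in terms of the profile. If the \emph{loop gain} $\cG=|A_2|+|A_3|$ is less than one, there are no small unstable eigenvalues. If it exceeds one and $T_2/T_3$ is irrational, there are many (Theorem \ref{gain}).

Our main result (Theorem \ref{main}) concerns gases with
\begin{equation}\label{range}
1<\gamma<2,\qquad 0<\beta\le\frac{2\gamma}{\gamma+1}.
\end{equation}
For every sufficiently strong shock in such a gas, apart from countably many, there is an interval of positions $\xi$ with the following properties at large $L$.
\begin{itemize}
\item The shooting map has positive Jacobian, as it does at constant solutions. Nevertheless there are at least $c_0\sqrt L$ nonreal unstable eigenvalues. On the unit interval their real parts are bounded below independently of $L$.
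\item The steady solution is nonlinearly unstable.
\item For $L$ outside a countable set, classical time-periodic solutions with constant boundary data bifurcate from the steady solutions. As $L\to\infty$ the bifurcation points fill out the interval of positions.
\end{itemize}
Condition \eqref{range} holds for the simple gases of \cite{BMZ} when $\gamma\le6/5$. It also holds for air once bulk viscosity is included, and in that case an upstream Mach number of $5$ is enough (Corollary \ref{gases}). No numerical computation is used.

\subsection{Discussion and open problems}
The isentropic version of the problem was studied in \cite{MZ1} and general systems in \cite{MZ2}. For long pieces of a standing shock, \cite{MZ2} relates the spectrum away from $\lambda=0$ to whole-line and half-line spectra, and shows that $\lambda=0$ is not an eigenvalue. The eigenvalues found here have size between $L^{-1}$ and $L^{-1/2}$, so they are seen by neither of these two tests.

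On the half-line, Serre and Zumbrun \cite{SZ} found unstable boundary layers in a polytropic gas with $\gamma>2$; see also \cite{Z}. That instability is a real eigenvalue, detected by the stability index. On the whole line, instability was found in \cite{BFZ} for artificial equations of state, while polytropic shocks appear to be stable \cite{HLZ}, as was recently proved for strong shocks in \cite{Hu}. Our argument needs no information on the stability of the shock itself, since the instability is produced by the interaction of the two ends of the tube.

The mechanism has a simple interpretation. When the pressure in the tube rises, the stress at the inflow end does extra work on the incoming gas. Unless conduction returns this energy to the boundary, it heats the gas in phase with the pressure, which is Rayleigh's condition for driving sound. Reflection of sound and entropy waves in ducts, and feedback loops made of them, are familiar in physics \cite{MC,FT}. The condition $\sum|A_j|<1$ is the classical stability criterion for difference equations with independent delays \cite[Ch.~9]{HV}. Our contribution is to derive such a loop from the Navier--Stokes equations and to show that its gain can exceed one.

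Several tools are borrowed. We use flux coordinates \cite{BHLZ}, the conjugation lemma \cite{MeZ}, and Melnikov integrals as in \cite{GZ,SZ}. Hopf bifurcation for viscous shocks on the line was established under spectral hypotheses in \cite{TZ}, using Lagrangian coordinates, in which our outflow boundary would be free. We work in Eulerian coordinates and handle the resulting loss of a derivative by an iteration in the spirit of \cite{KN}. The estimates use a weight of Goodman type \cite{Go} and the Hilbert transform in time as in \cite{Ka}.

The three gases computed in \cite{BMZ} have $\gamma=7/5,\,5/3,\,2$ and no bulk viscosity. They lie outside \eqref{range}, so our results do not contradict those computations, and stability for all data remains open for these three gases. We do not determine whether the periodic solutions are stable. We prove only local uniqueness of the steady solutions, and we do not treat the multi-D problem.

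\section{Preliminaries}
\subsection{Equations of motion}
We consider, for $0<x<L$,
\begin{equation}\label{ns}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+(\rho u^2+p)_x&=\alpha u_{xx},\\
(\rho E)_t+(\rho uE+pu)_x&=\nu e_{xx}+(\alpha uu_x)_x,
\end{aligned}
\end{equation}
where $E=e+u^2/2$, $p=\Gamma\rho e$, and $\Gamma,\alpha,\nu$ are positive constants. The boundary conditions are
\begin{equation}\label{bc}
(\rho,u,e)(0,t)=(\rho_0,u_0,e_0),\qquad (u,e)(L,t)=(u_1,e_1),
\end{equation}
with five positive constants as data. We write $\gamma=1+\Gamma$ and $\beta=\nu/\alpha$. The sound speed is $c=\sqrt{\gamma\Gamma e}$ and the Mach number is $M=u/c$.

\begin{remark}\label{scaling}
The map $(\rho,u,e)(x,t)\mapsto(L\rho,u,e)(Lx,Lt)$ takes solutions on $[0,L]$ to solutions on $[0,1]$ with the same $\alpha$ and $\nu$. It multiplies the mass flux and all eigenvalues by $L$. Our results therefore apply to the unit interval of \cite{BMZ}.
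\end{remark}

\subsection{Profile equations and truncated shocks}
Define the flux variables $(m,U,h)$ by
\[
m=\rho u,\quad mU=\rho u^2+p-\alpha u_x,\quad mh=\rho uE+pu-\nu e_x-\alpha uu_x .
\]
The last two relations can be written as
\begin{equation}\label{prof}
\alpha u_x=m\Big(u-U+\frac{\Gamma e}{u}\Big),\qquad
\nu e_x=m\Big(e-h+Uu-\frac{u^2}{2}\Big).
\end{equation}
Steady solutions are those for which $(m,U,h)$ is constant. We put $X=(u,e)$. For fixed inflow data, the shooting map of \cite{BMZ} is $\Psi:(-U,-h)\mapsto X(L)$.

Fix an upstream Mach number $M_->1$, and normalize $m=1$, $u_-=1$. This determines $e_-$, $U$ and $h$. System \eqref{prof} then has the rest point $X_-=(u_-,e_-)$ and one other, $X_+$, with
\begin{equation}\label{RH}
u_+=\frac{2+\Gamma M_-^2}{(\gamma+1)M_-^2},\qquad
M_+^2=\frac{2+\Gamma M_-^2}{2\gamma M_-^2-\Gamma}<1 .
\end{equation}
By Gilbarg's theorem \cite{Gi}, for all $\alpha,\nu>0$ there is an orbit $\hat X=(\hat u,\hat e)$ from $X_-$ to $X_+$, and along it $\hat u'<0<\hat e'$. It is real analytic in $x$. We fix one translate and put $\hat\rho=1/\hat u$.

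The \emph{truncated shock} with parameters $(\xi,L)$ is $x\mapsto(\hat\rho,\hat u,\hat e)(\xi+x)$, $0\le x\le L$. It is a steady solution of \eqref{ns}--\eqref{bc}, with its own boundary values as data. In Sections 2--4 we regard it as defined on $[\xi,\xi+L]$.

\subsection{The Evans function}
Let a dot denote a perturbation proportional to $e^{\lambda t}$, and let $f=(\dot m,\dot U,\dot h)$. Linearizing the three conservation laws and \eqref{prof} gives
\begin{equation}\label{eval}
\begin{aligned}
f'&=-\lambda\big(\dot\rho,\ \dot m-U\dot\rho,\ (\rho E)\dot{}-h\dot\rho\big),\\
\dot X'&=J(x)\dot X+\dot m\hat X'+G(x)f,
\end{aligned}
\end{equation}
where $\dot\rho=\dot m/\hat u-\dot u/\hat u^2$ and
\[
J=\begin{pmatrix}(1-\Gamma\hat e/\hat u^2)/\alpha&\Gamma/(\alpha\hat u)\\ (U-\hat u)/\nu&1/\nu\end{pmatrix},\qquad
Gf=\begin{pmatrix}-\dot U/\alpha\\ (\hat u\dot U-\dot h)/\nu\end{pmatrix}.
\]
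This is a $5\times5$ system $W'=\mathbb A(x,\lambda)W$ for $W=(f,\dot X)$. The boundary conditions are $\dot m=0$, $\dot X=0$ at $x=\xi$, and $\dot X=0$ at $x=\xi+L$.

Let $Y^1,Y^2$ be the solutions with $\dot X(\xi)=0$ and with $f(\xi)=(0,1,0)$ and $(0,0,1)$ respectively. We define
\[
D(\lambda;\xi,L)=\det\big(\dot X^1,\dot X^2\big)(\xi+L).
\]
This is the Evans function of \cite{BMZ} up to a positive constant. It is entire in $\lambda$ and jointly real analytic in $(\lambda,\xi,L)$. Its zeros are the eigenvalues. Since $f$ is constant when $\lambda=0$, we have $D(0;\xi,L)=\det d\Psi$.

\section{The loop gain}
We now define the coefficients of the loop and show that the gain can exceed one. Their meaning is established in Section \ref{s:spec}.

\begin{lemma}\label{rest}
Consider a rest point $(u,e)$ of \eqref{prof} with $m=1$ and Mach number $M$, and put $Z=1/(\gamma M^2)$. Let $y^-<0<y^+$ be the roots of
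\begin{equation}\label{P}
P(y)=\Gamma y^2+\big(\beta(1-Z)-1\big)y-\beta Z .
\end{equation}
Then $J$ has the eigenvectors $(1,uy^\pm/\beta)$, and the larger eigenvalue belongs to $y^+$. If $M>1$, the rest point is an unstable node. If $M<1$, it is a saddle and $y^+>1/\Gamma$.
\end{lemma}

\begin{proof}
At a rest point $U-u=\Gamma e/u=Zu$. The vector $(1,uy/\beta)$ is an eigenvector with eigenvalue $\mu$ if and only if $\nu\mu=\beta(1-Z)+\Gamma y$ and $(\nu\mu-1)y=\beta Z$. This gives the first assertion. The others follow from
\[
\det J=\frac{1-M^{-2}}{\alpha\nu},\qquad P(1/\Gamma)=\frac{\beta(1-M^{-2})}{\Gamma},
\]
and from $\tr J>0$ when $M>1$.
\end{proof}

From now on $y$ denotes the positive root $y^+$ at $X_+$, and $y_-$ denotes the negative root $y^-$ at $X_-$. We write $\mu_s<0<\mu_u$ for the eigenvalues of $J$ at $X_+$. With $\sigma=\hat e'/\hat u'<0$, put
\begin{equation}\label{q}
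\varpi(x)=|\hat u'(x)|\,e^{-\int_0^x\tr J},\qquad
q(\xi)=\frac{\int_\xi^\infty(\hat u+\beta\sigma)\,\varpi\,dx}{\int_\xi^\infty\varpi\,dx}.
\end{equation}

\begin{lemma}\label{qlem}
The function $q$ is well defined and real analytic. It has limits
\[
q(-\infty)=q_-:=1+y_-,\qquad q(+\infty)<u_+ .
\]
\end{lemma}

\begin{proof}
At each end the profile is tangent to an eigenvector of $J$. Since $\sigma<0$, it is the one belonging to $y^-$, that is, to the smaller eigenvalue. Hence $\hat u+\beta\sigma$ tends at each end to the value of $u(1+y^-)$ there.

Since $\hat X''=J\hat X'$, the ratio $\hat u''/\hat u'$ tends to the smaller eigenvalue. So $(\log\varpi)'=\hat u''/\hat u'-\tr J$ tends to minus the larger eigenvalue, which is negative at both ends. Thus $\varpi$ decays exponentially at $+\infty$ and grows exponentially at $-\infty$. Both limits of $q$ now follow from l'H\^opital's rule.
\end{proof}

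Define
\begin{equation}\label{coef}
\begin{gathered}
s(\xi)=\frac{\Gamma\,(q(\xi)-u_+)}{c_+},\qquad
R_2=\frac{y-1/\Gamma}{1+y+\gamma M_+y},\qquad
R_3=\frac{1+y-\gamma M_+y}{1+y+\gamma M_+y},\\
T_2=\frac1{c_+-u_+}+\frac1{u_+},\qquad
T_3=\frac1{c_+-u_+}+\frac1{c_++u_+}.
\end{gathered}
\end{equation}
Note that $R_2>0$ by Lemma \ref{rest}. Also $T_2/T_3=(1+M_+)/(2M_+)$, which is irrational exactly when $M_+$ is. When $s\neq1$ we put
\begin{equation}\label{A}
A_2=-\frac{2sR_2}{1-s},\qquad A_3=\frac{(1+s)R_3}{1-s},\qquad \cG(\xi)=|A_2|+|A_3| .
\end{equation}

Suppose that $\gamma M_+\le1$, so that $0<R_3<1$. Then $\cG$ increases with $s$ on $(0,1)$, and it equals one at
\begin{equation}\label{sstar}
s_*=\frac{1-R_3}{1+R_3+2R_2}=\frac{\gamma M_+y}{1+2y-1/\Gamma}\in(0,1).
\end{equation}

\begin{definition}
The shock is \emph{amplifying} if $\gamma M_+\le1$ and $s(-\infty)>s_*$.
\end{definition}

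This is an algebraic condition on $(\gamma,\beta,M_-)$.

\begin{proposition}\label{amplify}
Let $1<\gamma<2$.

(i) The shock is amplifying if $\gamma M_+\le1$ and $q_-\ge\gamma u_+/\Gamma$.

(ii) Under \eqref{range}, the shock is amplifying for all sufficiently large $M_-$.

(iii) For an amplifying shock there is a nonempty open interval $I$ on which
\begin{equation}\label{I}
s'\ne0,\qquad 0<s<1,\qquad A_2<0<A_3,\qquad A_2^2+A_3^2<1<\cG .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sstar}, the inequality $s_*<M_+$ is equivalent to $(1-\Gamma)(y-1/\Gamma)>0$. This holds by Lemma \ref{rest}. On the other hand $s(-\infty)=\Gamma M_+(q_-/u_+-1)$, which is at least $M_+$ when $q_-/u_+\ge\gamma/\Gamma$. This proves (i).

For (ii), let $M_-\to\infty$. By \eqref{RH}, $u_+\to\Gamma/(\gamma+1)$ and $M_+\to M_\infty:=\sqrt{\Gamma/(2\gamma)}$. We have $\gamma M_\infty<1$ because $\gamma<2$. The quantity $s_*$ is continuous in $M_+$, so its limit is strictly less than $M_\infty$ by the first paragraph. At $X_-$ the polynomial \eqref{P} tends to $y(\Gamma y+\beta-1)$. Therefore
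\[
q_-\to\min\Big\{1,\ 1-\frac{\beta-1}{\Gamma}\Big\}\ge\frac{\gamma}{\gamma+1},
\]
where the inequality is the bound on $\beta$ in \eqref{range}. So the limit of $s(-\infty)$ is at least $M_\infty$, and (ii) follows.

For (iii), note that at $s=s_*$ the positive numbers $|A_2|$ and $A_3$ have sum one, so $A_2^2+A_3^2<1$. Hence the conditions on $A_2$, $A_3$ and $\cG$ hold for $s$ slightly larger than $s_*$. By Lemma \ref{qlem}, $s(+\infty)<0<s_*<s(-\infty)$. So $s$ takes such values on a nonempty open set. Since $s$ is analytic and not constant, the zeros of $s'$ are isolated.
\end{proof}

\section{Spectral stability at low frequency}\label{s:spec}
We use the following form of the conjugation lemma \cite[Lemma 2.6]{MeZ}. Let $\mathbb A(x,\lambda)$ be analytic in $\lambda$ near $0$, and let it converge to $\mathbb A_+(\lambda)$ exponentially as $x\to+\infty$, uniformly in $\lambda$. Then for small $\lambda$ there is an invertible matrix $\mathcal T(x,\lambda)$, analytic in $\lambda$, with
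\[
\mathcal T'=\mathbb A\mathcal T-\mathcal T\mathbb A_+,\qquad
\mathcal T=\mathrm{Id}+O(e^{-\theta_0x})\quad\text{as }x\to+\infty,
\]
for some $\theta_0>0$. The differential equation then gives exponential decay of $\mathcal T'$ as well.

\begin{proposition}\label{expansion}
For small $\lambda$, the matrix $\mathbb A_+(\lambda)$ of \eqref{eval} has analytic eigenvalues $\mu_u(\lambda)$ and $\mu_s(\lambda)$ close to $\mu_u$ and $\mu_s$, and three more,
\begin{equation}\label{slow}
(\mu_1,\mu_2,\mu_3)(\lambda)=\Big(\frac{\lambda}{c_+-u_+},\ -\frac{\lambda}{u_+},\ -\frac{\lambda}{c_++u_+}\Big)+O(\lambda^2).
\end{equation}
There are $\delta,\theta>0$ such that, for $|\lambda|\le\delta$ and $\xi$ in a compact set,
\begin{equation}\label{Dexp}
D=k(\xi)\,e^{(\mu_u+\mu_1)L}\Big[C_1+C_2e^{(\mu_2-\mu_1)L}+C_3e^{(\mu_3-\mu_1)L}+O(e^{-\theta L})\Big].
\end{equation}
Here $k>0$ is smooth, the $C_j(\lambda,\xi)$ are analytic in $\lambda$ and smooth in $\xi$, and
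\[
(C_1,C_2,C_3)(0,\xi)=\big(1-s,\ 2sR_2,\ -(1+s)R_3\big).
\]
The remainder is analytic in $\lambda$, and its $\xi$-derivative is also $O(e^{-\theta L})$.
\end{proposition}

\begin{proof}
In this proof $u,c,M$ denote downstream values.

\emph{Step 1: the limiting system.} The matrix $\mathbb A_+(0)$ has the simple eigenvalues $\mu_u,\mu_s$, whose eigenvectors have $f=0$. Its kernel is the three-dimensional space $\dot X=-J_+^{-1}G_+f$. On the kernel the viscous fluxes vanish, so $f$ is the variation of the inviscid fluxes. Hence, on the nearby invariant subspace of $\mathbb A_+(\lambda)$, the system reads
\[
f'=-\lambda\big(\mathcal A^{-1}+O(\lambda)\big)f,
\]
where $\mathcal A$ is the flux Jacobian of the Euler equations, written in the coordinates $f$.

The eigenvalues $u-c$, $u$, $u+c$ of $\mathcal A$ are distinct and nonzero. This gives \eqref{slow}, together with analytic eigenvectors $\mathbf e_k(\lambda)$, $k\in\{u,s,1,2,3\}$. In the coordinates $(m,mU,mh)$ the Euler eigenvectors are $(1,u\mp c,h\mp uc)$ and $(1,u,u^2/2)$. Since $U=u+c^2/(\gamma u)$ and $h=u^2/2+c^2/\Gamma$, we may take the $f$-components of $\mathbf e_1(0),\mathbf e_2(0),\mathbf e_3(0)$ to be
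\[
f_{1}=\Big(1,-c-\frac{c^2}{\gamma u},-uc\Big),\quad
f_2=\Big(1,-\frac{c^2}{\gamma u},-\frac{c^2}{\Gamma}\Big),\quad
f_{3}=\Big(1,c-\frac{c^2}{\gamma u},uc\Big).
\]
We normalize the $\dot X$-component of $\mathbf e_u(0)$ to be $X_u=(1,uy/\beta)$.

\emph{Step 2: expansion of the determinant.} The functions $W_k=e^{\mu_kx}\mathcal T\mathbf e_k$ form a basis of solutions of \eqref{eval}. Write $Y^i=\sum_kd^i_k(\lambda,\xi)W_k$, and let $\pi$ be the projection onto $\dot X$. By the Cauchy--Binet formula,
\[
D=\sum_{k<l}\big(d^1_kd^2_l-d^1_ld^2_k\big)\,e^{(\mu_k+\mu_l)(\xi+L)}
\det\big(\pi\mathcal T\mathbf e_k,\ \pi\mathcal T\mathbf e_l\big)(\xi+L).
\]
For $\delta$ small, every pair other than $(u,1),(u,2),(u,3)$ contributes an exponentially small term relative to $e^{(\mu_u+\mu_1)L}$. So does the replacement of $\mathcal T(\xi+L)$ by the identity. The same holds after differentiation in $\xi$. This gives the form \eqref{Dexp}. It remains to compute the minors for the three pairs at $\lambda=0$.

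\emph{Step 3: the outflow minors.} Put $\ell(f)=\dot h-u(1+y)\dot U$. Then $\det(X_u,G_+f)=-\ell(f)/\nu$. Since $J_+X_u=\mu_uX_u$ and $\det J_+=\mu_u\mu_s$, we obtain
\[
\det\big(X_u,\ -J_+^{-1}G_+f_j\big)=\frac{\ell(f_j)}{\nu\mu_s}.
\]
Substitution gives
\[
\big(\ell(f_1),\ell(f_2),\ell(f_3)\big)=\frac{c^2}{\gamma}\,(1+y+\gamma My)\,(1,R_2,R_3).
\]

\emph{Step 4: the inflow minors.} For a solution of \eqref{eval} at $\lambda=0$, the vector $f$ is constant. Put
\[
\Omega=e^{-\int_0^x\tr J}\det(\hat X',\dot X).
\]
Using $\hat X''=J\hat X'$, we find
\begin{equation}\label{Omega}
\Omega'=\frac{\varpi}{\nu}\big(\dot h-(\hat u+\beta\sigma)\dot U\big).
\end{equation}
As $x\to+\infty$ we have $\hat X'=O(e^{\mu_sx})$ and $e^{-\int_0^x\tr J}=O(e^{-(\mu_u+\mu_s)x})$. Hence $\Omega(+\infty)=0$ for $W_s,W_1,W_2,W_3$. For $W_u$ we have $f=0$, so $\Omega$ is constant. This constant is negative, because for large $x$ it has the sign of $\hat u'\,(uy/\beta-\sigma)$.

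Now take the solution with $\dot X(\xi)=0$ and $f=(0,\dot U,\dot h)$, and integrate \eqref{Omega} from $\xi$ to $+\infty$. By \eqref{q}, its coefficient along $W_u$ is
\[
-\kappa(\xi)\big(\dot h-q(\xi)\dot U\big)
\]
for a smooth function $\kappa>0$. Its coefficients along $W_1,W_2,W_3$ are the coordinates of $f$ in the basis $f_1,f_2,f_3$. Therefore
\[
d^1_ud^2_j-d^1_jd^2_u=\kappa\,\varphi_j,\qquad\text{where }\ (0,1,q)=\sum_{j=1}^3\varphi_jf_j .
\]
Solving this linear system gives $(\varphi_1,\varphi_2,\varphi_3)=(s-1,\,-2s,\,s+1)/(2c)$.

Multiplying the minors of Steps 3 and 4, and recalling that $\mu_s<0$, we obtain the stated values of $C_j(0,\xi)$, with $k=\kappa e^{\mu_u\xi}\ell(f_1)/(2c\nu|\mu_s|)>0$.
\end{proof}

For $s(\xi)\ne1$, let $\Delta_L(z,\xi)$ be the bracket in \eqref{Dexp} at $\lambda=z/L$, divided by $1-s$. Put
\[
F(z,\xi)=1-A_2e^{-zT_2}-A_3e^{-zT_3}.
\]
By \eqref{slow}, $(\mu_j-\mu_1)L=-zT_j+O(|z|^2/L)$ for $j=2,3$. Hence, for $\Re z$ in a bounded set and $|z|\le\sqrt L$,
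\begin{equation}\label{approx}
|\Delta_L(z,\xi)-F(z,\xi)|\le C\,\frac{1+|z|^2}{L}.
\end{equation}
Moreover $\Delta_L\to F$ in $C^1$ on compact sets of $(z,\xi)$.

\begin{theorem}[Low-frequency criterion]\label{gain}
Let $\gamma>1$, $\beta>0$, $M_->1$, and let $s(\xi)\ne1$.

(i) If $\cG(\xi)<1$, there is $\delta>0$ such that, for all large $L$, there is no eigenvalue with $\Re\lambda\ge0$ and $|\lambda|\le\delta$.

(ii) If $\cG(\xi)>1$ and $M_+$ is irrational, there is $c_0>0$ such that, for all large $L$, there are at least $c_0\sqrt L$ distinct nonreal eigenvalues with $\Re\lambda\ge c_0/L$ and $|\lambda|\le L^{-1/2}$.
\end{theorem}

\begin{proof}
(i) For the linearization of \eqref{ns} about a constant state, every mode $e^{ikx+\lambda t}$ with real $k\ne0$ has $\Re\lambda<0$ \cite{SK}, while $k=0$ gives $\lambda=0$. So $\mathbb A_+(\lambda)$ has no imaginary eigenvalue when $\Re\lambda\ge0$ and $\lambda\neq0$. By \eqref{slow} and connectedness, $\Re\mu_1\ge0\ge\Re\mu_2,\Re\mu_3$ on the half-disc $\Re\lambda\ge0$, $|\lambda|\le\delta$. The bracket in \eqref{Dexp} therefore has modulus at least
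\[
|1-s|\,(1-\cG)-C\delta-Ce^{-\theta L},
\]
which is positive for $\delta$ small and $L$ large.

(ii) The function $F_*(z)=1-|A_2|e^{-zT_2}-|A_3|e^{-zT_3}$ is negative at $0$ and tends to $1$ at $+\infty$. So it has a zero $z_*>0$. Choose a closed disc $B$ centred at $z_*$, of radius less than $\min(z_*,1)/2$, and a number $a>0$ such that $|F_*|\ge3a$ on $\partial B$.

Since $T_2/T_3$ is irrational, the flow $\tau\mapsto(e^{-i\tau T_2},e^{-i\tau T_3})$ on the torus is minimal. Its visits to any nonempty open set thus have bounded gaps. Hence the set of $\tau$ for which
\[
|F(z+i\tau,\xi)-F_*(z)|\le a\quad\text{for all }z\in B
\]
has bounded gaps. By \eqref{approx}, there is a small $\delta_1>0$ such that $|\Delta_L-F|\le a$ on $B+i\tau$ whenever $1\le\tau\le\delta_1\sqrt L$ and $L$ is large. We can choose at least a constant times $\sqrt L$ such values of $\tau$, more than one unit apart. By Rouch\'e's theorem, each of the disjoint discs $B+i\tau$ contains a zero of $\Delta_L$.
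\end{proof}

\noindent{\bf Conclusion}: {\it At large Reynolds number, low-frequency stability is decided by the loop gain.}

\section{Time-periodic solutions}\label{s:periodic}
In this section constants may depend on $L$. We return to the interval $[0,L]$, and hats denote the truncated shock.

\subsection{Linear estimates}
Write a solution of \eqref{ns} as $(\hat\rho,\hat u,\hat e)+V$, with $V=(r,w)$ and $w=(v,\vartheta)$. In nonconservative form, \eqref{ns} reads
\begin{gather*}
\rho_x+\frac{\rho_t+\rho u_x}{u}=0,\qquad
\rho(u_t+uu_x)+(\Gamma\rho e)_x=\alpha u_{xx},\\
\rho(e_t+ue_x)+\Gamma\rho eu_x=\nu e_{xx}+\alpha u_x^2 .
\end{gather*}
Thus the equation for $V$ is
\begin{equation}\label{quasi}
\cL_{b(V)}V=N(V),\qquad b(V)=\frac1{\hat u+v}-\frac1{\hat u},
\end{equation}
where
\[
\cL_bV=\begin{pmatrix}
r_x+(\hat u^{-1}+b)\,\partial_tr-K_0(V,w_x)\\[2pt]
\hat\rho\,\partial_tw-\mathbb Bw_{xx}-(\mathbf a r)_x-K_1(V,w_x)
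\end{pmatrix}.
\]
Here $\mathbb B=\operatorname{diag}(\alpha,\nu)$ and $\mathbf a=(-\Gamma\hat e,0)$. The terms $K_0,K_1$ are linear, with smooth coefficients depending on $x$ and $\xi$.

Each component of $N$ is a sum of terms $n(x,\xi,V)Y$, where $n$ is smooth and vanishes at $V=0$, and $Y$ is a component of $V$ or $w_x$. In the second row there are also the terms $-r\,\partial_tw$, $-\Gamma(r\vartheta)_x$ and $\alpha v_x^2$. The term $b\,\partial_tr$ loses a derivative, which is why we keep it on the left.

We treat two settings together, replacing $\partial_t$ in $\cL_b$ by $\mathcal D=\omega\partial_t+\eta$.
\begin{itemize}
\item[(P)] $t\in\R/2\pi\Z$ and $\eta=0$. This describes solutions of period $2\pi/\omega$.
\item[(R)] $t\in\R$, $\omega=1$ and $\eta>0$. This is conjugation by the weight $e^{\eta t}$.
\end{itemize}
Let $H^j$ be the Sobolev space in $t$, and write $L^pH^j=L^p(0,L;H^j)$. For $j=2,3$ put
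\[
\|V\|_{\cX^j}=\|r\|_{L^\infty H^j}+\|w_x\|_{L^2H^j}+\|w\|_{L^2H^{j+1/2}} .
\]
This norm also controls $\|w\|_{L^\infty H^j}$. Let $\cY^j$ be the space of $g=(g_0,g_1)$ with
\[
g_0\in L^2H^j,\qquad g_1\in\partial_x(L^2H^j)+L^2H^{j-1/2},
\]
with the natural norm. Note that $L^1H^j\subset\partial_x(L^2H^j)$.

The space $H^j$ is an algebra and acts on $H^{j-1/2}$ by multiplication. So the form of $N$ gives, when $V,\tilde V$ have $\cX^3$-norms at most a small number $\eps$,
\begin{equation}\label{nonlin}
\begin{gathered}
\|b(V)\|_{L^\infty H^3}\le C\eps,\qquad \|N(V)\|_{\cY^3}\le C\eps^2,\\
\eps\,\|b(V)-b(\tilde V)\|_{L^\infty H^2}+\|N(V)-N(\tilde V)\|_{\cY^2}\le C\eps\,\|V-\tilde V\|_{\cX^2}.
\end{gathered}
\end{equation}
Let $\Pi_n$ be the projection onto time frequencies of modulus at most $n$.

\begin{lemma}\label{energy}
Let $j\in\{2,3\}$ and let $b$ be real with $\|b\|_{L^\infty H^3}\le1$. Suppose that $V=\Pi_nV\in\cX^j$ solves $\Pi_n\cL_bV=g$, with $r=0$ at $x=0$ and $w=0$ at $x=0,L$. Then
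\[
\|V\|_{\cX^j}\le C\big(\|g\|_{\cY^j}+\|w\|_{L^2H^j}\big).
\]
The constant is independent of $n$ and $b$, and is locally uniform in $\omega>0$ and $\xi$.
\end{lemma}

\begin{proof}
Pair the first equation with $r$ in $H^j$. Leibniz's rule and an integration by parts in $t$ give $|\langle br_t,r\rangle_{H^j}|\le C\|r\|_{H^j}^2$. Hence
\begin{equation}\label{rineq}
\tfrac{d}{dx}\|r\|_{H^j}^2\le C\|r\|_{H^j}\big(\|r\|_{H^j}+\|w\|_{H^j}+\|w_x\|_{H^j}+\|g_0\|_{H^j}\big).
\end{equation}
Let $\|\cdot\|_\Lambda$ be the norm of $L^2(e^{-2\Lambda x}dx;H^j)$. Multiply \eqref{rineq} by $e^{-2\Lambda x}$ and integrate. For large $\Lambda$ this gives
\[
\|r\|_\Lambda\le\frac C\Lambda\big(\|w_x\|_\Lambda+\|w\|_\Lambda+\|g_0\|_\Lambda\big).
\]
Next pair the second equation with $e^{-2\Lambda x}w$ and integrate by parts in $x$. The term containing $w_t$ vanishes, and we get
\[
\|w_x\|_\Lambda^2\le C\|r\|_\Lambda^2+C\Lambda^2\|w\|_\Lambda^2+C_\Lambda\|g\|_{\cY^j}\|V\|_{\cX^j}.
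\]
In both inequalities $C$ is independent of $\Lambda$. Fixing $\Lambda$ large, we obtain
\[
\|r\|_{L^2H^j}^2+\|w_x\|_{L^2H^j}^2\le CQ,\qquad
Q:=\|w\|_{L^2H^j}^2+\|g\|_{\cY^j}^2+\|g\|_{\cY^j}\|V\|_{\cX^j}.
\]
By \eqref{rineq} and Gronwall's inequality, $\|r\|_{L^\infty H^j}^2\le CQ$.

Finally, pair the second equation with the Hilbert transform of $w$ in $t$. The term containing $w_t$ now controls $\||\partial_t|^{1/2}w\|_{L^2H^j}^2$, and all other terms are bounded by $CQ$. Thus $\|V\|_{\cX^j}^2\le CQ$, and Young's inequality completes the proof.
\end{proof}

Applying the lemma in setting (P) to a single Fourier mode, with $b=0$ and $g=0$, shows that
\begin{equation}\label{high}
D(ik\omega;\xi,L)\ne0\quad\text{for all large integers }k,
\end{equation}
locally uniformly in $(\omega,\xi)$.

\begin{definition}
For fixed $L$, a pair $(\omega_*,\xi_*)$ with $\omega_*>0$ is a \emph{Hopf point} if
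\begin{itemize}
\item it is a zero with invertible differential of the map $(\omega,\xi)\mapsto D(i\omega;\xi,L)\in\C\simeq\R^2$;
\item $D(ik\omega_*;\xi_*,L)\ne0$ for $k=0,2,3,\dots$
\end{itemize}
\end{definition}

Near a Hopf point we modify the boundary conditions to restore solvability. At $\lambda=i\omega$, the solutions of \eqref{eval} satisfying the inflow conditions are parametrized by $\C^2$. Their values $w(L)$ are given by a $2\times2$ matrix $\mathbb D(\omega,\xi)$ with determinant $D$. At the Hopf point $\mathbb D$ has rank one, since otherwise the differential of $D$ would vanish.

Choose $\mathbf n\in\C^2$ outside the range of $\mathbb D(\omega_*,\xi_*)$. Let $w_*$ be the $w$-component of the eigenfunction; it is nonzero, since $w_*=0$ would force $r=0$. We introduce an additional unknown $\zeta\in\C$ and impose
\begin{equation}\label{border}
V(0,t)=0,\qquad w(L,t)=2\Re(\zeta\mathbf ne^{it}),\qquad \int_0^L w_{[1]}\cdot\overline{w_*}\,dx=\eps ,
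\end{equation}
where $w_{[1]}$ is the first Fourier coefficient of $w$ in $t$.

For the first Fourier mode of $\cL_0V=0$, conditions \eqref{border} form a $3\times3$ linear system. It is invertible at the Hopf point by the choice of $\mathbf n$ and $w_*$, and hence nearby. By Cramer's rule its solution has
\begin{equation}\label{d}
\zeta=\eps\,d(\omega,\xi),
\end{equation}
where $d$ is $D(i\omega;\xi,L)$ times a smooth nonvanishing function. So $d$ vanishes at $(\omega_*,\xi_*)$ and is a local diffeomorphism there.

\begin{lemma}\label{solve}
In setting (P), let $(\omega,\xi)$ be close to a Hopf point and impose \eqref{border}. In setting (R), assume that $D\ne0$ on $\Re\lambda=\eta$, impose $V(0,t)=0$ and $w(L,t)=0$, and put $\zeta=\eps=0$.

If $\|b\|_{L^\infty H^3}$ is small, then for each $g\in\cY^3$ the problem $\cL_bV=g$ has a unique solution with $V\in\cX^3$. It satisfies
\begin{equation}\label{est}
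\|V\|_{\cX^j}+|\zeta|\le C_0\big(\|g\|_{\cY^j}+|\eps|\big)
\end{equation}
for $j=3$. Every solution $V\in\cX^3$ with $g\in\cY^2$ satisfies \eqref{est} for $j=2$.
\end{lemma}

\begin{proof}
First let $V=\Pi_nV$ solve $\Pi_n\cL_bV=\Pi_ng$. Subtract $(x/L)\,w(L,t)$ from $w$ and apply Lemma \ref{energy}. For $1\le n_0\le n$ we have
\[
\|w\|_{L^2H^j}\le Cn_0^{-1/2}\|V\|_{\cX^j}+\|\Pi_{n_0}w\|_{L^2H^j}.
\]
So for a large $n_0$, which we now fix,
\[
\|V\|_{\cX^j}\le C\big(\|g\|_{\cY^j}+|\zeta|+\|\Pi_{n_0}w\|_{L^2H^j}\big).
\]

Each Fourier component of $V$ with frequency at most $n_0$ solves an ODE boundary value problem. Its source is the corresponding component of $g-(b\mathcal Dr,0)$. By our hypotheses on $D$ and the invertibility of the $3\times3$ system above, these problems are uniquely solvable, with uniform bounds. Hence
\[
|\zeta|+\|\Pi_{n_0}w\|_{L^2H^j}\le C\big(\|g\|_{\cY^j}+|\eps|+\|b\|_{L^\infty H^3}\|V\|_{\cX^j}\big).
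\]
For small $b$ this proves \eqref{est} for the truncated problem, uniformly in $n$.

When $b=0$, the truncated problem can be solved frequency by frequency; in setting (P) we use \eqref{high} for the large frequencies. On the range of $\Pi_n$, the term $\Pi_nb\mathcal Dr$ is a bounded perturbation. The method of continuity therefore gives solvability for all small $b$. Letting $n\to\infty$ and taking a weak limit gives a solution in $\cX^3$ satisfying \eqref{est} with $j=3$.

Finally, let $V\in\cX^3$ be any solution. Then $\Pi_nV$ solves the truncated problem up to the error $\Pi_nb\mathcal D(1-\Pi_n)r$, which tends to zero in $L^2H^2$. This gives \eqref{est} for $j=2$, and with it uniqueness.
\end{proof}

\subsection{Bifurcation}
\begin{proposition}\label{hopf}
Let $(\omega_*,\xi_*)$ be a Hopf point. For each small $\eps>0$ there is $(\omega,\xi)=(\omega_*,\xi_*)+O(\eps)$ such that \eqref{ns}--\eqref{bc}, with the data of the truncated shock $(\xi,L)$, has a classical solution of minimal period $2\pi/\omega$. Its distance from the truncated shock is $O(\eps)$.
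\end{proposition}

\begin{proof}
Fix $(\omega,\xi)$ near the Hopf point. Given $V$ in the ball $\|V\|_{\cX^3}\le2C_0\eps$, let $V^+$ solve $\cL_{b(V)}V^+=N(V)$ with \eqref{border}. By \eqref{nonlin} and \eqref{est}, $V^+$ lies in the same ball when $\eps$ is small.

For two elements $V,\tilde V$ of the ball,
\[
\cL_{b(V)}(V^+-\tilde V^+)=N(V)-N(\tilde V)-\big((b(V)-b(\tilde V))\,\mathcal D\tilde r^+,\ 0\big).
\]
The right side has $\cY^2$-norm at most $C\eps\|V-\tilde V\|_{\cX^2}$. So $V\mapsto V^+$ is a contraction in the $\cX^2$ metric. The ball is complete in this metric, by weak compactness. We obtain a solution $(V,\zeta)$ of \eqref{quasi} and \eqref{border}.

Changing $(\omega,\xi)$ changes $\cL_bV-N(V)$ by a proportional amount in $\cY^2$, because $V\in\cX^3$. The same difference estimate therefore shows that $\zeta$ is Lipschitz in $(\omega,\xi)$. Also $\cL_0V=N(V)-(b\mathcal Dr,0)$ is $O(\eps^2)$ in $\cY^2$. By \eqref{d} and \eqref{est},
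\[
\zeta=\eps\,d(\omega,\xi)+O(\eps^2),
\]
uniformly near the Hopf point. The continuous map $(\omega,\xi)\mapsto d^{-1}\big(d(\omega,\xi)-\zeta/\eps\big)$ thus sends a disc of radius $C\eps$ about $(\omega_*,\xi_*)$ into itself. By Brouwer's theorem it has a fixed point, at which $\zeta=0$. There $V$ satisfies the true boundary conditions. Since $w_{[1]}\ne0$, the minimal period is $2\pi/\omega$ in the original time variable.

It remains to check regularity. The first equation gives $r_x\in L^2H^2$, and the second then gives $w_{xx}\in L^1H^2$. So $r$, $w$ and $w_x$ are continuous in $x$ with values in $H^2$, and so is $w_t$. Using the equations once more, $r_x$ and $w_{xx}$ are continuous with values in $H^1$. Hence the solution is classical, and these quantities are bounded pointwise by $C\|V\|_{\cX^3}$.
\end{proof}

\subsection{Existence of Hopf points}
The difficulty here is to exclude resonance with imaginary eigenvalues of size $O(1)$, about which we know nothing. We avoid them by using analyticity in $L$.

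\begin{proposition}\label{points}
Suppose that $M_+$ is irrational and that \eqref{I} holds on an open interval $I'$. Then for all large $L$ outside a countable set there is a Hopf point with $\xi_*\in I'$.
\end{proposition}

\begin{proof}
\emph{Step 1: imaginary zeros of $F$ are nondegenerate.} For $\phi=(\phi_2,\phi_3)\in\R^2$, consider
\[
\Phi_\phi(\tau,\xi)=1-a_2-a_3,\qquad a_j=A_j(\xi)\,e^{-i(\phi_j+\tau T_j)} .
\]
Thus $\Phi_0(\tau,\xi)=F(i\tau,\xi)$. The logarithmic derivatives of $A_2$ and $A_3$ with respect to $s$ are
\[
k_2=\frac1{s(1-s)}>0,\qquad k_3=\frac2{1-s^2}>0 .
\]
Hence $\partial_\tau\Phi_\phi=i(T_2a_2+T_3a_3)$ and $\partial_\xi\Phi_\phi=-s'(k_2a_2+k_3a_3)$. The real Jacobian of $\Phi_\phi$ is
\[
s'\,\Big[T_2k_2A_2^2+T_3k_3A_3^2+(T_2k_3+T_3k_2)\Re(\bar a_2a_3)\Big].
\]
At a zero we have $|a_2+a_3|=1$, so $2\Re(\bar a_2a_3)=1-A_2^2-A_3^2>0$ by \eqref{I}. Thus every zero of $\Phi_\phi$ with $\xi\in I'$ is nondegenerate.

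\emph{Step 2: such zeros exist.} Fix $\xi_0\in I'$. By \eqref{I}, the numbers $|A_2|$, $|A_3|$ and $1$ are the sides of a triangle. So $\Phi_{\phi^0}(0,\xi_0)=0$ for some $\phi^0$. By Step 1, $\Phi_\phi$ has a zero near $(0,\xi_0)$ for every $\phi$ near $\phi^0$. Since $T_2/T_3$ is irrational, such a $\phi$ can be taken equal to $\tau_1(T_2,T_3)$ modulo $2\pi$, with $\tau_1$ large and positive. Hence $F(i\tau_0,\xi_1)=0$ for some $\tau_0>0$ and $\xi_1\in I'$.

\emph{Step 3: persistence.} Recall that $\Delta_L\to F$ in $C^1$ on compact sets. For $L>L_0$, the map $(\tau,\xi)\mapsto D(i\tau/L;\xi,L)$ therefore has a unique zero $(\tau(L),\xi(L))$ in a fixed small neighbourhood of $(\tau_0,\xi_1)$. This zero is nondegenerate and tends to $(\tau_0,\xi_1)$. By the analytic implicit function theorem, it is real analytic in $L$ on $(L_0,\infty)$.

Moreover $F(0,\xi_1)=1-A_2-A_3>0$, because $A_2<0$ and $A_3<1$. After increasing $L_0$, we may assume that $D(0;\xi(L),L)\ne0$.

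\emph{Step 4: harmonics.} For an integer $k\ge1$, let $\mathcal H_k(L)$ be the sum of $|D|^2$ and the square of the real Jacobian of $(\omega,\xi)\mapsto D(i\omega;\xi,L)$, both evaluated at $(k\tau(L)/L,\ \xi(L))$. This function is real analytic on $(L_0,\infty)$.

At the point $(k\tau_0,\xi_1)$, the function $F(i\tau,\xi)$ is either nonzero or, by Step 1, has a nondegenerate zero. In both cases the $C^1$ convergence shows that $\mathcal H_k(L)>0$ for $L$ large, depending on $k$. So the zeros of $\mathcal H_k$ in $(L_0,\infty)$ are isolated.

Take $L>L_0$ outside the countable union of these zero sets. By \eqref{high}, there is a largest $k\ge1$ with $D(ik\tau(L)/L;\xi(L),L)=0$. This zero is nondegenerate because $\mathcal H_k(L)>0$. Hence $(k\tau(L)/L,\ \xi(L))$ is a Hopf point.
\end{proof}

\section{Instability for polytropic gases}
We first pass from spectral to nonlinear instability.

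\begin{proposition}\label{ancient}
Suppose that a truncated shock has an eigenvalue $\lambda_0$ with $\Re\lambda_0>0$. Then \eqref{ns}--\eqref{bc}, with the same data, has a nonsteady classical solution for $t\le0$ that converges to the truncated shock exponentially in $C^1\times C^2\times C^2$ as $t\to-\infty$.
\end{proposition}

\begin{proof}
Let $\psi$ be an eigenfunction and put $V_1=(r_1,w_1)=\eps\Re(e^{\lambda_0t}\psi)$. Since $D$ has countably many zeros, we can choose $\eta\in(\Re\lambda_0,2\Re\lambda_0)$ with $D\ne0$ on $\Re\lambda=\eta$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. We seek $V=V_1+V_2$ on $t\in\R$, with $e^{-\eta t}V_2\in\cX^3$ and homogeneous boundary conditions, such that $\cL_{b(\chi V)}V=N(\chi V)$. Since $\cL_0V_1=0$, this equation is
\begin{equation}\label{V2}
\cL_{b(\chi V)}V_2=N(\chi V)-\big(b(\chi V)\,\partial_tr_1,\ 0\big).
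\end{equation}

Suppose that $\|e^{-\eta t}V_2\|_{\cX^3}\le\eps$. Since $\eta/2<\Re\lambda_0$, both $\chi V$ and $e^{-\eta t/2}\chi V$ are $O(\eps)$ in $\cX^3$. Each term on the right of \eqref{V2} is supported in $t\le1$ and is a product of two factors, each of which absorbs a weight $e^{-\eta t/2}$. The function $r_1$ is smooth, so its time derivative causes no loss. Hence $e^{-\eta t}$ times the right side is $O(\eps^2)$ in $\cY^3$.

Now iterate as in the proof of Proposition \ref{hopf}, using Lemma \ref{solve} in setting (R). In the difference estimate we put the whole weight $e^{-\eta t}$ on the difference. The other factor is $O(\eps)$ on $t\le1$. So the iteration is a contraction for the norm $\|e^{-\eta t}V_2\|_{\cX^2}$, and it has a fixed point.

For $t\le0$ the function $V$ solves \eqref{quasi}. The regularity argument of Proposition \ref{hopf} shows that it is classical and decays as stated. It is not zero, because $V_2=O(e^{\eta t})$ with $\eta>\Re\lambda_0$.
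\end{proof}

Starting this solution at a very negative time gives initial data arbitrarily close to the steady state that later reach a fixed distance from it. Thus the steady state is unstable in the sense of Lyapunov. We can now state the main result.

\begin{theorem}[Instability and periodic solutions]\label{main}
Let $1<\gamma<2$ and $0<\nu/\alpha\le2\gamma/(\gamma+1)$. Then every shock with $M_-$ sufficiently large is amplifying, and $M_+$ is irrational for all but countably many $M_-$.

For any amplifying shock with $1<\gamma<2$ and $M_+$ irrational, there is a nonempty open interval $I$ such that the following hold.

(i) For each $\xi\in I$ there is $c_0>0$ such that, for all large $L$, the truncated shock $(\xi,L)$ has $\det d\Psi>0$, and has at least $c_0\sqrt L$ distinct nonreal eigenvalues with $\Re\lambda\ge c_0/L$. It is nonlinearly unstable in the sense of Proposition \ref{ancient}.

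(ii) For such $\xi$ and $L$, all sufficiently close data $(\rho_0,u_0,e_0,u_1,e_1)$ also have a locally unique steady solution with at least $c_0\sqrt L$ unstable eigenvalues, counted with multiplicity.

(iii) For every open interval $I'\subset I$, and all large $L$ outside a countable set, there is $\xi_*\in I'$ at which nonsteady, classical, time-periodic solutions of \eqref{ns}--\eqref{bc} with constant boundary data bifurcate from the truncated shocks, as in Proposition \ref{hopf}.
\end{theorem}

\begin{proof}
The first assertions follow from Proposition \ref{amplify}(ii) and \eqref{RH}. Let $I$ be given by Proposition \ref{amplify}(iii).

On $I$ we have $s<1$ and $F(0,\xi)=1-A_2-A_3>0$. By \eqref{Dexp} and \eqref{approx}, $\det d\Psi=D(0;\xi,L)>0$ for large $L$. The rest of (i) follows from Theorem \ref{gain}(ii) and Proposition \ref{ancient}.

Since $\det d\Psi\ne0$, the implicit function theorem gives a locally unique steady solution depending continuously on the data. Its Evans function also depends continuously on the data, so (ii) follows from Rouch\'e's theorem. Part (iii) follows from Propositions \ref{points} and \ref{hopf}.
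\end{proof}

We finish with two examples. Let $\mu_{\rm sh}$ and $\mu_{\rm b}$ be the shear and bulk viscosities, so that $\alpha=\frac43\mu_{\rm sh}+\mu_{\rm b}$. Eucken's formula for the heat conductivity is $\nu=\frac14(9\gamma-5)\mu_{\rm sh}$. The \emph{simple gases} of \cite{BMZ} are those obeying this formula with $\mu_{\rm b}=0$, that is, with $\beta=(27\Gamma+12)/16$. For air, $\gamma=7/5$ and $\mu_{\rm b}\approx0.6\,\mu_{\rm sh}$ \cite[Ch.~10]{Pi}.

\begin{corollary}\label{gases}
Conclusions (i)--(iii) of Theorem \ref{main} hold in the following cases.

(a) For every simple gas with $1<\gamma\le6/5$, and all sufficiently large $M_-$ outside a countable set.

(b) For $\gamma=7/5$ with Eucken's heat conductivity and $\mu_{\rm b}\ge\mu_{\rm sh}/2$, at $M_-=5$.
\end{corollary}

\begin{proof}
For a simple gas, the bound on $\beta$ in \eqref{range} reads $27\Gamma^2+34\Gamma\le8$. This holds for $\Gamma\le1/5$.

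In case (b) we have $\beta\le57/55$. By \eqref{RH}, $u_+=1/5$ and $M_+=\sqrt{5/29}$. So $M_+$ is irrational and $\gamma M_+<1$. At $X_-$ we have $Z=1/35$, and \eqref{P} gives
\[
P(-3/10)=\frac{42-40\beta}{125}>0>P(0).
\]
Hence $y_->-3/10$, and $q_->7/10=\gamma u_+/\Gamma$. The shock is amplifying by Proposition \ref{amplify}(i).
\end{proof}

\noindent{\bf Conclusion}: {\it For polytropic gases, including air with its bulk viscosity, a steady shock tube flow with positive zero-frequency Evans function can have arbitrarily many unstable modes, and constant boundary data can sustain periodic oscillations.}

\end{document}
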